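\documentclass[twocolumn,amsmath,amssymb,prb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\par\noindent\emph{Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Ground states of two-dimensional $\pm J$ spin glasses:
constant-delay enumeration and the log-normal law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an algorithm that lists all $N$ ground states of an $n$-spin
$\pm J$ Edwards-Anderson spin glass on a torus, using memory polynomial in
$n$ and a delay between states polynomial in $n/\ln N$. For random bonds
with any antiferromagnetic concentration $x$, the delay is independent of
system size except with exponentially small probability. We prove that
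$\ln N$ contains an exact binomial term at every $x$, and that $N$ is
asymptotically log-normal for $x\le0.036$ and wherever the ground states are
ferromagnetic with positive wall tension. The log-normal law at $x=1/2$
remains open.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Frustration leaves the $\pm J$ Edwards-Anderson (EA) spin glass~\cite{EA}
with an enormous number $N$ of ground states. In two dimensions, matching
methods find one of them quickly~\cite{Bieche}. Studying the relations
between the states calls for the whole list.

Landry and Coppersmith~\cite{LC} produced this list on small tori by
combining edges of optimal matchings. Their measured running time was
roughly linear in $N$, but it has no guarantee, because many combinations
give no ground state. They also had to store every state to detect
repetitions, which restricted them to about $2\times10^6$ states. Their data
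showed that $N$ varies greatly between realizations and is well fitted by a
log-normal distribution. They asked whether $\ln N$ is self-averaging.

Ground states can be counted~\cite{SK,GLV} and sampled~\cite{TM} in
polynomial time. Combined with backtracking~\cite{RT} or with the general
method of Merino and M\"utze~\cite{MM}, this gives a listing with polynomial
\emph{delay}, the longest time between consecutive outputs. That delay grows
with the system size. Fink~\cite{Fink} recently listed perfect matchings of
bipartite graphs in constant amortized time, with implicit output. The spin
glass matching problem is not bipartite, however, and its solutions neither
correspond one-to-one to ground states nor respect the boundary condition.
As for the distribution of $N$, local bond patterns are known to make $N$
exponentially large~\cite{ARS,LV}. We know of no earlier limit theorem for
its fluctuations.

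In this paper we remove the memory restriction and reach the optimal order
of delay. For \emph{every} realization with $n$ spins, our algorithm uses
polynomial memory and has delay polynomial in $n/\ln N$. For random bonds
the delay is therefore constant at every antiferromagnetic concentration
$x$, including $x=1/2$.

We also prove two results on the distribution. At every $x$, $N$ factorizes
exactly as $2^KN'$, with $K$ conditionally binomial. Hence $\ln N$
fluctuates at least on the scale $\sqrt n$, and exponentially rare
realizations dominate the mean of $N$. In the ferromagnetic phase we prove
the full log-normal law, with a rate of convergence. This is unconditional
for $x\le0.036$. For larger $x$ it assumes a magnetization and a positive
wall tension, in a form that can be tested at one finite size. We do not
prove log-normality or self-averaging outside this phase.

Sec.~\ref{sec:method} describes the model and the algorithm.
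Sec.~\ref{sec:dist} treats the distribution of $N$ at general $x$,
Sec.~\ref{sec:perf} bounds the algorithm's running time, and
Sec.~\ref{sec:order} proves the log-normal law. Open questions are collected
in Sec.~\ref{sec:disc}. The appendix proves the finite-size criterion.

\section{\label{sec:method}Model and Methods}

\subsection{The Edwards-Anderson model}

Spins $\sigma_i=\pm1$ occupy an $L\times L$ square lattice with periodic
boundary conditions. We take $L$ even and write $n=L^2$. The energy is
\begin{equation}
H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j .
\end{equation}
The couplings are independent, equal to $-1$ with probability $x\in(0,1)$
and to $+1$ otherwise. The number $N=N(J)$ counts $\sigma$ and $-\sigma$
separately, and $S=\ln N$. Distances are measured in the maximum norm. The
positive constants $C$ and $c$ may depend on $x$ and may change from line to
line, but they do not depend on $L$.

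\subsection{Ground states as joins}

Regard the plaquettes as nodes, and each bond as an edge between the two
plaquettes it borders. Paths and cycles in this graph are always
self-avoiding. Let $T$ be the set of frustrated plaquettes, those with an
odd number of antiferromagnetic bonds. A \emph{$T$-join} is a set of edges
with odd degree exactly at $T$, and $\tau(T)$ is the least size of one. An
\emph{even set} is a set of edges with even degree everywhere.

The unsatisfied bonds of a configuration form a $T$-join $U(\sigma)$, and
$H=2|U(\sigma)|-2n$. Flipping a set of spins replaces $U$ by the symmetric
difference $U\sd X$, where $X$ is the boundary of the set. Every
contractible cycle is such a boundary. So is every even set inside a
rectangle that does not wrap around the torus. A noncontractible cycle is
not, so a minimum $T$-join need not come from a spin configuration.

For edge sets $U$ and $X$ put
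\begin{equation}
w_U(X)=|X\setminus U|-|X\cap U|=|U\sd X|-|U| .
\end{equation}
We will often use the identity
\begin{equation}
w_U(X)=-w_{U'}(X)\quad\text{for }X\subseteq U\sd U' .
\label{eq:opposite}
\end{equation}
For distinct plaquettes $u,v$ let
\begin{equation}
d(u,v)=\tau(T\sd\{u,v\})-\tau(T),
\end{equation}
and set $d(u,u)=0$. The next lemma is a standard exchange argument.

\begin{lemma}\label{lem:compare}
For any $T$-join $V$, $d(u,v)\ge\min_Q w_V(Q)$, where $Q$ runs over paths
from $u$ to $v$. Equality holds if $V$ is a minimum $T$-join.
\end{lemma}

\begin{pf}
Let $W$ be a minimum $(T\sd\{u,v\})$-join. The set $W\sd V$ has odd degree
only at $u$ and $v$, so it contains a path $Q$ between them. Since $W\sd Q$
is a $T$-join,
\[
|W|=|W\sd Q|+w_V(Q)\ge\tau(T)+w_V(Q).
\]
Conversely, $V\sd Q$ is a $(T\sd\{u,v\})$-join for every such path $Q$. If
$V$ is minimum, this gives $w_V(Q)\ge d(u,v)$.
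\end{pf}

We also need part of Seb\H{o}'s structure theorem~\cite{Sebo} (see also
Ref.~\cite{Kita}). It holds in every connected bipartite graph, and our
graph is bipartite because $L$ is even. \emph{Let $D$ be the component
containing $u$ of the subgraph induced on $\{v:d(u,v)\le0\}$. Then no
minimum $T$-join has an edge with exactly one end in $D$.}

\subsection{\label{sec:count}Partition function with prescribed spins}

Consider a graph drawn on the torus or in the plane, with integer couplings
bounded by a polynomial in its size. Galluccio, Loebl, and
Vondr\'ak~\cite{GLV} compute the number of configurations at each energy in
polynomial time.

Their algorithm also handles prescribed values on a \emph{connected} set of
spins. Take a spanning tree of the set, and replace each coupling on the
tree by $4n$ times the product of the two prescribed values. The new ground
states are the constrained minimizers of $H$ and their global reversals. We
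thus obtain the constrained minimum and its degeneracy, and hence the number
of ground states that have the prescribed values.

Now order the spins so that every initial segment is connected. We can test
whether a string of initial values extends to a ground state. With $O(n)$
tests we can find the lexicographic successor of a ground state, or learn
that there is none: change the last $-1$ whose change leaves an extendable
prefix, and complete that prefix greedily. Predecessors are found in the
same way. This is the usual backtracking listing~\cite{RT}, and it has
polynomial delay.

\subsection{\label{sec:alg}Generating all the ground states}

The faster algorithm uses these global computations only rarely. It first
computes $N$ and sets
\begin{equation}
R=\bigl\lceil 16n/\lfloor\log_2N\rfloor\bigr\rceil .
\end{equation}
If $R>L/2$, or if $L$ is below an absolute constant, it runs the
backtracking listing.

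Otherwise, the \emph{skeleton} consists of the rows and columns whose index
is a multiple of $R$. It is connected, and it cuts the remaining spins into
blocks of side less than $R$. A configuration $\omega$ of the skeleton is
\emph{admissible} if it extends to a ground state. The set
$\mathcal G(\omega)$ of these extensions is a Cartesian product over blocks,
since each block minimizes its own energy given $\omega$.

We traverse $\mathcal G(\omega)$ with the loopless reflected Gray code
(Algorithm H in Sec.~7.2.1.1 of Ref.~\cite{Knuth}). This code visits each
element of a product of ordered sets once. Each step moves one coordinate to
its successor or predecessor, tests whether that coordinate has reached an
end of its set, and does $O(1)$ bookkeeping. Our coordinates are the blocks
with at least two minimizers, ordered lexicographically.

Two arrays of $n$ spins are kept. An output is a pointer to the array that
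holds the complete current ground state. The algorithm proceeds as follows.
\begin{enumerate}
\item Fix the skeleton spins one at a time, keeping the fixed set connected
and always choosing the value that leaves more ground states. Call the
result $\omega_*$, and start traversing $\mathcal G(\omega_*)$ in the first
array.
\item After each state of this traversal, do one elementary operation of a
background computation. That computation finds the next admissible
$\omega\ne\omega_*$ in lexicographic order and initializes its traversal in
the second array.
\item Whenever such an $\omega$ is ready, output all of
$\mathcal G(\omega)$ from the second array. Then return to step 2.
\item When no admissible $\omega$ remains, finish the traversal of
$\mathcal G(\omega_*)$.
\end{enumerate}

\section{\label{sec:dist}Ground State Distribution}

Before analyzing the algorithm we need to know how large $N$ is. The
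following theorem also gives a lower bound on the width of its distribution.

\begin{theorem}\label{thm:factor}
Let $0<x<1$ and $q=x^2/[x^2+(1-x)^2]$. To each realization $J$ one can
assign a realization $J'$ and integers $K\le M$ such that
\begin{equation}
N(J)=2^K N(J').
\label{eq:factor}
\end{equation}
Here $M$ is a function of $J'$. It is binomial with $\lfloor L/16\rfloor^2$
trials and a success probability $p(x)>0$. Given $J'$, $K$ is binomial with
parameters $M$ and $q$. Consequently, for large $L$:

\noindent(a) $\Prob(S<cn)\le Ce^{-cn}$.

\noindent(b) $\Var S\ge cn$, and for all real $t$ and $h\ge0$,
\[
\Prob(t\le S\le t+h)\le C(1+h)/L .
\]

\noindent(c) $\Prob(N\ge e^{-cn}\,\E N)\le Ce^{-cn}$.
\end{theorem}

Part (a) is in the spirit of Refs.~\cite{ARS,LV}, which also use local
patterns. The exact factorization needs a pattern that shields its center
from every possible exterior.

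\subsection{A shield}

Label the plaquettes near a chosen center by pairs $(i,j)$, with norm
$\max(|i|,|j|)$. Call a plaquette odd or even according to the parity of
$i+j$. Each edge has one odd end and one even end.

The plaquettes of norm at most 6 form an \emph{empty shield} if the
frustrated ones among them are exactly the odd plaquettes of norm 4 or 5.
They form a \emph{loaded shield} if, in addition, $y_1=(1,0)$ and
$y_2=(0,1)$ are frustrated (Fig.~\ref{fig:shield}). Reversing the two bonds
$e_1,e_2$ that join $(0,0)$ to $y_1,y_2$ turns one pattern into the other.

\begin{figure}
\[
\setlength{\arraycolsep}{3pt}
\renewcommand{\arraystretch}{0.8}
\newcommand{\f}{\bullet}\newcommand{\g}{\circ}\newcommand{\z}{\cdot}
\begin{array}{*{13}{c}}
\z&\z&\g&\z&\g&\z&\g&\z&\g&\z&\g&\z&\z\\
\z&\z&\f&\z&\f&\z&\f&\z&\f&\z&\f&\z&\z\\
\g&\f&\g&\f&\g&\f&\g&\f&\g&\f&\g&\f&\g\\
\z&\z&\f&\z&\z&\z&\z&\z&\z&\z&\f&\z&\z\\
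\g&\f&\g&\z&\z&\z&\z&\z&\z&\z&\g&\f&\g\\
\z&\z&\f&\z&\z&\z&\ast&\z&\z&\z&\f&\z&\z\\
\g&\f&\g&\z&\z&\z&\z&\ast&\z&\z&\g&\f&\g\\
\z&\z&\f&\z&\z&\z&\z&\z&\z&\z&\f&\z&\z\\
\g&\f&\g&\z&\z&\z&\z&\z&\z&\z&\g&\f&\g\\
\z&\z&\f&\z&\z&\z&\z&\z&\z&\z&\f&\z&\z\\
\g&\f&\g&\f&\g&\f&\g&\f&\g&\f&\g&\f&\g\\
\z&\z&\f&\z&\f&\z&\f&\z&\f&\z&\f&\z&\z\\
\z&\z&\g&\z&\g&\z&\g&\z&\g&\z&\g&\z&\z
\end{array}
\]
\caption{\label{fig:shield}The plaquettes of a shield. Filled circles are
frustrated, and stars are frustrated only in the loaded shield. The graph
$\Gamma$ has the open circles as vertices and the filled circles as edges.}
\end{figure}

\begin{lemma}\label{lem:shield}
Let $L\ge16$. Whatever the other couplings are, loading an empty shield
exactly doubles $N$.
\end{lemma}

\begin{pf}
We first show that, for either pattern and in every ground state, an odd
plaquette of norm at most 5 has exactly one unsatisfied bond if it is
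frustrated and none otherwise.

Let $O$ be the set of even plaquettes of norm at most 6, without the corners
$(\pm6,\pm6)$. None of them is frustrated. Call those of norm 6 the
\emph{rim}. An odd plaquette of norm at most 5 has all four neighbors in
$O$. Every other odd plaquette adjacent to $O$ is adjacent to the rim.

Fix a ground state, and let $F$ be the set of its unsatisfied edges that
meet $O$. Let $Z$ be the set of odd plaquettes with odd degree in $F$. Then
$|F|\ge|Z|$. Also $|Z|$ is even, because all degrees in $O$ are even. An odd
plaquette of norm at most 5 belongs to $Z$ exactly when it is frustrated.

We construct a competitor $F'$ with one edge at each member of $Z$. Join
each member of norm 6 or 7 to an adjacent rim plaquette. In the loaded case,
join $y_1$ and $y_2$ to $(0,0)$.

The remaining members of $Z$ are the 36 odd plaquettes of norm 4 or 5. View
them as the edges of a graph $\Gamma$ whose vertices are the rim and the
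even plaquettes of norm 4. Those of norm 4 form a cycle, and those of norm 5
attach each rim plaquette to that cycle, so $\Gamma$ is connected. Join each
of the 36 plaquettes to one of its two ends in $\Gamma$.

Since $|Z|$ is even, an even number of vertices of $\Gamma$ now have odd
degree. Switching the choices along a path of $\Gamma$ changes the parity
only at the two ends of the path. We can therefore make all degrees in $O$
even. This defines $F'$.

The set $F\sd F'$ is even and lies within norm 7, so a flip of spins
replaces $F$ by $F'$. Optimality gives $|F|\le|F'|=|Z|$. Thus every odd
plaquette has degree 1 in $F$ if it is in $Z$, and degree 0 otherwise. This
proves the claim.

Now consider a ground state of the loaded realization. The unsatisfied edge
at $y_1$ ends at an unfrustrated plaquette. That plaquette has a second
unsatisfied edge, which leads to an odd plaquette of norm at most 3. By the
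claim this is $y_2$. So $y_1$ and $y_2$ are both joined to $(0,0)$, or both
joined to $(1,1)$. Flipping the spin at the common corner of these four
plaquettes exchanges the two cases at no cost. Hence $e_1,e_2$ are
unsatisfied in exactly half of the ground states.

Let $m_0$ and $m_1$ be the least numbers of unsatisfied bonds in the empty
and loaded realizations. The states in that half have $m_1-2$ unsatisfied
bonds when the shield is emptied. Conversely, by the claim, every ground
state of the empty realization satisfies $e_1$ and $e_2$, so it has $m_0+2$
unsatisfied bonds when the shield is loaded. Therefore $m_1=m_0+2$, and the
two sets of states coincide.
\end{pf}

\subsection{Proof of Theorem~\ref{thm:factor}}

Any frustration pattern on a square of plaquettes can be realized by
suitable couplings. Fix couplings that realize the empty shield. By a gauge
transformation we may take $e_1,e_2$ to be ferromagnetic.

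Place $\lfloor L/16\rfloor^2$ windows with centers 16 apart. Call a window
\emph{occupied} if it carries these couplings, or these couplings with both
$e_1$ and $e_2$ reversed. Let $M$ count the occupied windows and $K$ the
loaded ones among them. Let $J'$ be the result of emptying those $K$
windows. Lemma~\ref{lem:shield} gives Eq.~(\ref{eq:factor}). The windows
have no bonds in common, so $M$ and $K$ have the stated distributions.

Part (a) follows from the binomial tail bound, since $S\ge K\ln2$. For (b),
condition on $J'$. The conditional variance of $S$ is $q(1-q)M\ln^22$. No
value of $K$ has conditional probability above $C/\sqrt M$, and $M\ge cn$
except with exponentially small probability.

For (c), note that $2^q<1+q$, and choose $q'>q$ with
$\rho=2^{q'}/(1+q)<1$. Except with exponentially small probability,
$M\ge c_1n$ and $K\le q'M$, for some $c_1>0$. On that event,
\[
N\le\rho^{c_1n}(1+q)^MN(J')=\rho^{c_1n}\,\E[N\mid J'] .
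\]
By Markov's inequality, $\E[N\mid J']\le\rho^{-c_1n/2}\,\E N$ except with
probability $\rho^{c_1n/2}$. This proves (c).\hfill$\Box$

\section{\label{sec:perf}Algorithm Performance}

We count operations on a random access machine with words of $O(\log n)$
bits.

\begin{theorem}\label{thm:alg}
For every realization, the algorithm of Sec.~\ref{sec:alg} outputs each
ground state exactly once. Its memory and the time to its first output are
polynomial in $n$. Its delay is at most
\begin{equation}
C_0\,(n/\ln N)^{C_0},
\end{equation}
where $C_0$ is an absolute constant. For each fixed $x\in(0,1)$, with
probability at least $1-Ce^{-cn}$, the delay is bounded by a constant
independent of $L$ and the total time is $O(N)$.
\end{theorem}

\begin{pf}
We have $R=O(n/\ln N)$, so it suffices to bound the delay by a polynomial in
$R$. If $R>L/2$, then $n<4R^2$, and the backtracking listing has this
property. Bounded $L$ affects only the constant. Suppose then that
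$R\le L/2$, which implies $\log_2N\ge32L$.

The sets $\mathcal G(\omega)$ partition the ground states, so no state is
missed or repeated. A block and the ring of skeleton spins around it form a
planar graph with $O(R^2)$ spins, and the ring is connected. The procedure
of Sec.~\ref{sec:count}, applied to this graph alone, carries out one Gray
code step in time polynomial in $R$.

It remains to check that the first traversal outlasts the background
computation. The number $m$ of skeleton spins satisfies
\[
m\le4n/R\le\tfrac14\log_2N .
\]
There are thus at most $N^{1/4}$ admissible configurations. By
Sec.~\ref{sec:count}, finding and initializing the next one takes at most
$P(n)$ operations, for a fixed polynomial $P$. The whole background
computation therefore takes at most $P(n)N^{1/4}$ operations.

Each choice in step 1 keeps at least half of the remaining states, so
\[
|\mathcal G(\omega_*)|\ge2^{-m}N\ge N^{3/4}.
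\]
Since $N^{1/2}\ge2^{16L}$, this exceeds $P(n)N^{1/4}$ for all $L$ above an
absolute constant. Hence an output is always available after one Gray code
step and $O(1)$ further operations.

Only two traversals and the workspace for counting are stored, so the memory
is polynomial. The last assertion follows from
Theorem~\ref{thm:factor}(a).
\end{pf}

Two ideas in this proof have precedents. Cutting a planar system along a
skeleton whose entropy is small compared with the total is the device used
by Bravyi, Poulin, and Terhal to bound the parameters of local
codes~\cite{BPT}. Holding back outputs to even out the delay is common in
enumeration~\cite{CS}. Here the reserve $\mathcal G(\omega_*)$ is
exponentially large but occupies only one array.

\section{\label{sec:order}Ferromagnetic Order and the Log-Normal Law}

We first say what we mean by the ferromagnetic phase. Let $a$ be a positive
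integer and $\kappa>0$. A realization on the torus of side $30a$ is
\emph{stiff} if every ground state $\sigma$ has the following two
properties.
\begin{enumerate}
\item[(i)] The magnetizations of all $a\times a$ squares are nonzero and
have the same sign.
\item[(ii)] $w_{U(\sigma)}(Q)\ge\kappa a$ for every path $Q$ whose ends are
at distance at least $a$.
\end{enumerate}
The energy of a piece of domain wall along $Q$ is $2w_{U(\sigma)}(Q)$, so
(ii) expresses a positive wall tension. We call $x$ \emph{ordered} if, for
some $\kappa>0$, the probability of stiffness tends to one along a sequence
of values $a\to\infty$. No rate is assumed. Numerical work places the end of
the ferromagnetic phase at $x_c\approx0.103$~\cite{WHP,AH}. One expects
every $x<x_c$ to be ordered, but we do not prove this.

\begin{theorem}\label{thm:clt}
Suppose that $0<x\le0.036$, or that $x\in(0,1)$ is ordered. Then there are
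$s>0$ and $\chi>0$, depending on $x$, such that
\begin{align}
\E S&=sL^2+\ln2+O(e^{-cL}),\label{eq:mean}\\
\Var S&=\chi L^2+O(e^{-cL}),\label{eq:var}
\end{align}
and, with $\Phi$ the standard normal distribution function,
\begin{equation}
\sup_t\left|\Prob\!\left(\frac{\ln N-sL^2}{\sqrt\chi\,L}\le t\right)
-\Phi(t)\right|\le\frac{C\ln^4L}{L}.
\label{eq:BE}
\end{equation}
\end{theorem}

In particular $\ln N$ is self-averaging. The ratio of its width to its mean,
the quantity examined in Ref.~\cite{LC}, is asymptotic to $\sqrt\chi/(sL)$.

We approximate $S$ by a sum of local terms, as is usual in random
optimization~\cite{KL,Chatterjee}. The obstacle is that zero-energy domain
walls can overlap. Even if each wall is small, a chain of them could couple
distant regions. Seb\H{o}'s theorem will rule this out.

\subsection{A reference configuration}

Both hypotheses enter only through the following property.

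\medskip\noindent(R) \emph{For all large $L$, one can assign to each
realization a spin configuration, with unsatisfied set $V$, such that the
following holds for every plaquette $u$ and every $r\ge1$. With probability
at least $1-Ce^{-cr}$, every path $Q$ from $u$ to a plaquette at distance at
least $r$ has $w_V(Q)>0$.}\medskip

For $x\le0.036$, take all spins equal to $+1$ and use the path count of
Dennis \emph{et al.}~\cite{DKLP}. A path with $m$ edges has $w_V\le0$ only
if at least half of its bonds are antiferromagnetic. This has probability at
most $[2\sqrt{x(1-x)}]^m$. Paths on the torus lift to self-avoiding walks in
the plane, whose connective constant is less than $2.68$~\cite{PT}. Since
\[
2.68\times2\sqrt{0.036\times0.964}<0.999,
\]
summing over $m\ge r$ gives (R).

For ordered $x$, (R) follows from a finite-size criterion proved in the
appendix.

\begin{proposition}\label{prop:criterion}
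For each $\kappa>0$ there is an $\epsilon>0$ with the following property. If
the probability of stiffness is at least $1-\epsilon$ for one value of $a$,
then (R) holds.
\end{proposition}

From now on we assume (R).

\begin{lemma}\label{lem:periodic}
With probability at least $1-Ce^{-cL}$, $N$ is twice the number of minimum
$T$-joins.
\end{lemma}

\begin{pf}
A noncontractible cycle contains two plaquettes at distance $L/2$, and they
split it into two paths. By (R) and a union bound, with the stated
probability all such cycles have $w_V>0$.

Let $U$ be a minimum $T$-join, and decompose $U\sd V$ into edge-disjoint
cycles. If one of them, $X$, were noncontractible,
Eq.~(\ref{eq:opposite}) would give $|U\sd X|=|U|-w_V(X)<|U|$. So all of them
are contractible, and $U=U(\sigma)$ for exactly two configurations
$\pm\sigma$. These are ground states, and every ground state arises in this
way.
\end{pf}

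\subsection{The entropy as a sum of local terms}

Call an edge \emph{allowed} if it belongs to some minimum $T$-join. A
\emph{patch} is a connected component of the graph formed by all plaquettes
and the allowed edges. For a patch $A$, let $|A|$ be its number of
plaquettes and $\nu(A)$ the number of minimum $(T\cap A)$-joins in the graph
$A$.

A $T$-join made of allowed edges is minimum exactly when its restriction to
every patch is minimum. The number of minimum $T$-joins is therefore
$\prod_A\nu(A)$. With $A_u$ the patch containing $u$, define
\begin{equation}
Y_u=\frac{\ln\nu(A_u)}{|A_u|}.
\end{equation}
A patch has at most $2|A|$ edges, so $0\le Y_u\le2\ln2$. On the event of
Lemma~\ref{lem:periodic},
\begin{equation}
S=\ln2+\sum_uY_u .
\label{eq:sum}
\end{equation}

Say that $u$ is \emph{$r$-quiet} if $d(u,v)>0$ for every $v$ at distance at
least $r$. Lemma~\ref{lem:compare} and (R) give
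\begin{equation}
\Prob(u\text{ is not $r$-quiet})\le Ce^{-cr}.
\label{eq:quiet}
\end{equation}
By Seb\H{o}'s theorem, no allowed edge leaves the set $D$ that contains $u$.
Hence $d(u,v)\le0$ throughout $A_u$, a consequence also recorded in
Ref.~\cite{Kita}. If $u$ is $r$-quiet, its whole patch therefore lies at
distance less than $r$ from $u$.

For even $\ell\le L$, take the $\ell\times\ell$ square of spins centered on
$u$. Keep the bonds that leave each of these spins upward and to the right,
and close the square into a torus. Its couplings are again independent with
the same law. Let $Y_u^\ell$ be the value of $Y_u$ on this small torus.

\begin{lemma}\label{lem:local}
$\Prob(Y_u\ne Y_u^\ell)\le Ce^{-c\ell}$, uniformly in $L\ge\ell$.
\end{lemma}

\begin{pf}
We may assume that $\ell$ is large. Put $r=\lfloor\ell/5\rfloor$. The two
tori have the same frustration within distance $2r$ of $u$. By
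Eq.~(\ref{eq:quiet}), except with probability $Ce^{-c\ell}$, all plaquettes
within distance $r$ of $u$ are $r$-quiet on both tori. We work on this
event.

Let $e$ be an edge with an end $y$ at distance less than $r$ from $u$.
Suppose that $e$ lies in a minimum join $U$ of one torus. We show that $e$
is allowed on the other. Let $U'$ be a minimum join there, and assume
$e\notin U'$. Restrict $U\sd U'$ to the square of radius $2r$ around $u$,
and let $X$ be the component containing $e$.

If $X$ reached distance $r$ from $y$, it would contain a path $Q$ from $y$
to a plaquette at that distance. Quietness and Lemma~\ref{lem:compare} would
make both $w_U(Q)$ and $w_{U'}(Q)$ positive, contrary to
Eq.~(\ref{eq:opposite}).

So $X$ stays in the interior of the square and is an even set. By
minimality, $w_U(X)\ge0$ and $w_{U'}(X)\ge0$. By Eq.~(\ref{eq:opposite})
both vanish. Thus $U'\sd X$ is a minimum join containing $e$.

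The two tori therefore have the same allowed edges at all plaquettes at
distance less than $r$ from $u$. On both tori $A_u$ lies in this region. The
patches agree, and so do their frustrated plaquettes. Hence
$Y_u=Y_u^\ell$.
\end{pf}

\subsection{Proof of Theorem~\ref{thm:clt}}

Let $s_L=\E Y_u$ on the torus of side $L$. Lemma~\ref{lem:local} gives
$|s_L-s_\ell|\le Ce^{-c\ell}$ for $L\ge\ell$, so $s_L$ converges
exponentially fast to a limit $s$. Both sides of Eq.~(\ref{eq:sum}) are
always $O(n)$, and they differ only with probability $Ce^{-cL}$. This proves
Eq.~(\ref{eq:mean}).

Let $g_L(z)$ be the covariance of $Y_0$ and $Y_z$. The variables $Y_0^\ell$
and $Y_z^\ell$ are independent when $\ell\le|z|$. Choosing the largest such
even $\ell$ gives
\[
|g_L(z)|\le Ce^{-c|z|}.
\]
Next take $|z|\le L/4$ and $\ell=2\lfloor L/8\rfloor$. The joint law of
$Y_0^\ell$ and $Y_z^\ell$ is then the same on every torus of side $L'\ge L$,
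so
\[
|g_L(z)-g_{L'}(z)|\le Ce^{-cL}.
\]
These two bounds show that $\sum_zg_L(z)$ converges exponentially fast to a
limit $\chi$. Since $\Var\sum_uY_u=n\sum_zg_L(z)$, Eq.~(\ref{eq:var})
follows. Parts (a) and (b) of Theorem~\ref{thm:factor} give $s>0$ and
$\chi>0$.

Finally choose an even $\ell$ of order $\ln L$, large enough that
\[
\tilde S=\ln2+\sum_uY_u^\ell
\]
equals $S$ except with probability $n^{-4}$. The means of $S$ and $\tilde S$
then differ by $O(n^{-3})$, and their variances by $O(n^{-2})$.

We apply Rinott's bound~\cite{Rinott}. Suppose $n$ variables each lie within
$b$ of their means. Suppose also that they are indexed by a graph with
degrees less than $\Delta$, and that disjoint families with no edge between
them are independent. Let $\Sigma^2$ be the variance of their sum. Then the
distribution function of the standardized sum differs from $\Phi$ by at most
an absolute constant times
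\[
\frac1\Sigma\left[\Delta b+\frac{\sqrt n}{\Sigma}\Delta^{3/2}b^2
+\frac n{\Sigma^2}\Delta^2b^3\right].
\]
For the variables $Y_u^\ell$, join plaquettes at distance less than $\ell$.
Then $\Delta=4\ell^2$, $b=2\ln2$, and $\Sigma^2=\chi n+o(1)$, so the bound
is $O(\ell^4/L)$. Replacing $\tilde S$ by $S$, and using $sL^2$ and
$\sqrt\chi L$ to standardize, adds an error $O(1/L)$. This proves
Eq.~(\ref{eq:BE}).\hfill$\Box$

\section{\label{sec:disc}Discussion}

For random bonds, all ground states of the two-dimensional $\pm J$ model can
be listed in constant time per state without storing them. This is an
asymptotic result. The constants in our proof are large, and the algorithm
has not been implemented. For realizations with $\ln N$ much smaller than
$n$, the guaranteed delay grows with $n$, although it stays polynomial.

The large variations between realizations reported in Ref.~\cite{LC} persist
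at every $x$ as $L$ grows. By Theorem~\ref{thm:factor}, the width of $\ln N$
is at least of order $L$, and a typical realization has exponentially fewer
states than the average. Rare realizations therefore dominate the mean
running time of any complete listing.

In the ferromagnetic phase the log-normal form has a precise origin. The
degeneracy is a product over patches, and by Eq.~(\ref{eq:quiet}) all
patches have diameter $O(\ln L)$ with high probability. Every bond outside
the patches is then satisfied in all ground states. This agrees with the
rigidity picture of ferromagnetic order proposed by Barahona \emph{et
al.}~\cite{Barahona}.

Two questions remain open. The first is whether every $x<x_c$ is ordered in
our sense. The second is whether $\ln N$ is Gaussian, or even
self-averaging, at $x=1/2$. There Eq.~(\ref{eq:factor}) supplies an
asymptotically Gaussian term of the expected size, but we have no upper
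bound of the same order on the fluctuations of $\ln N(J')$.

\appendix*

\section{Detailed Proof of the Finite-Size Criterion}

We prove Proposition~\ref{prop:criterion} by a block argument of the kind
familiar from percolation. The reference configuration is assembled from
ground states of small tori. It need not be a ground state itself, since
Lemma~\ref{lem:compare} applies to any $T$-join.

\subsection{The reference configuration}

Let $L\ge30a$. Divide the spins into a rectangular array of \emph{cells}
with sides between $a$ and $2a$. The edges that correspond to bonds between
different cells form the \emph{grid}. Each cell is surrounded by a cycle of
at most $8a$ grid edges. Its \emph{closure} consists of the plaquettes and
edges on or inside that cycle. Its \emph{interior edges} are the bonds with
both spins in the cell.

Around each cell $B$ take a square of $30a\times30a$ spins that extends
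between $14a$ and $15a$ beyond $B$ on every side. Close it into a torus as
in Sec.~\ref{sec:order}.

Number the bonds of the large torus, and let $k(e)$ be the number of $e$.
Among the ground states of the small torus, choose one, $\sigma^B$, whose
unsatisfied set $U^B$ minimizes
\begin{equation}
\sum_{e\in U^B}2^{-k(e)}.
\label{eq:tie}
\end{equation}
If the small torus is stiff, fix the overall sign so that the magnetizations
in (i) are positive. Define $\sigma^*=\sigma^B$ on each cell $B$, and let
$V=U(\sigma^*)$.

Two cells are \emph{neighbors} if their row indices and their column indices
each differ by at most 3. A cell has 49 neighbors, counting itself. It is
\emph{good} if the small tori of all its neighbors are stiff, and \emph{bad}
otherwise.

\subsection{Agreement near a good cell}

If $B$ is good, then $\sigma^*=\sigma^B$ on every neighbor $B'$.

To see this, note that both small tori contain all spins within distance
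$a+2$ of $B'$. Suppose that an interior edge $e$ of $B'$ lies in
$U^B\sd U^{B'}$, and let $X$ be its component in this common region. If $X$
reached distance $a$ from an end of $e$, then (ii) for the two tori would
contradict Eq.~(\ref{eq:opposite}).

So $X$ is an even set that bounds a set of spins in both tori. Its two
weights are nonnegative and opposite, hence zero. Flipping those spins
therefore produces a ground state in each torus, and it changes the two sums
(\ref{eq:tie}) by opposite nonzero amounts. One sum decreases, which is
impossible.

Thus $\sigma^B=\pm\sigma^{B'}$ on $B'$. This cell contains an $a\times a$
square, so (i) forces the plus sign.

\subsection{A bound valid in all cells}

Let $X$ be an edge set contained in the closures of $m$ cells, and suppose
that all its plaquettes of odd degree lie on the grid. Then
\begin{equation}
w_V(X)\ge-16am .
\label{eq:crude}
\end{equation}

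Indeed, let $X_B$ consist of the interior edges of $B$ in $X$. Its
plaquettes of odd degree lie on the cycle around $B$. Adding at most $8a$
edges of that cycle makes $X_B$ an even set, which bounds a set of spins in
$B$. Since $\sigma^B$ is a ground state and $V=U^B$ on the interior edges,
$w_V(X_B)\ge-8a$. The grid edges of $X$ contribute at least $-8a$ per cell.

\subsection{The weight of a long path}

Let $Q$ be a path from $u$ to a plaquette at distance at least $r$, with $r$
large. Let $z_0$ be its first plaquette on the grid. Given $z_i$, let
$z_{i+1}$ be the next grid plaquette of $Q$ at distance at least $a$ from
$z_i$, if there is one. Call the part of $Q$ from $z_i$ to $z_{i+1}$ a
\emph{piece}.

Between visits to the grid, $Q$ stays in the closure of one cell. Each piece
therefore stays at distance less than $3a$ from its start, and so does the
part of $Q$ after the last $z_i$. Because $Q$ is self-avoiding, its initial
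and final parts together have at most $50a^2$ edges.

Assign each piece to a cell whose closure contains its start. The piece then
involves only spins of the neighbors of that cell. Let $\mathcal C$ be the
set of assigned cells, let $m=|\mathcal C|$, and let $m'$ be the number of
bad cells in $\mathcal C$. The set $\mathcal C$ is connected under the
neighbor relation. It contains one of a bounded number of cells near $u$,
and $m\ge r/(6a)-2$.

On a piece assigned to a good cell $B$ we have $V=U^B$, so its weight is at
least $\kappa a$ by (ii). The pieces assigned to bad cells are treated
together. Their union lies in $49m'$ closures and has odd degree only on the
grid, so Eq.~(\ref{eq:crude}) applies. Hence
\begin{equation}
w_V(Q)\ge\kappa a(m-m')-784am'-50a^2 .
\end{equation}
For $r$ large we have $m\ge100a/\kappa$. Then $w_V(Q)\le0$ forces
\begin{equation}
m'\ge\delta m,\qquad\delta=\frac{\kappa}{2\kappa+1568}.
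\end{equation}

\subsection{Counting sets of cells}

A cell is bad with probability at most $49\epsilon$. This event depends only
on the bonds leaving spins within 18 rows and columns of cells. It is
therefore independent for cells that are pairwise more than 36 rows or
columns apart. From any set of cells one can greedily select a fraction
$73^{-2}$ that are so separated.

It follows that a given set of $m$ cells contains at least $\delta m$ bad
ones with probability at most $2^m(49\epsilon)^{\delta m/73^2}$. In a graph
of degree 48, at most $(48e)^m$ connected sets of size $m$ contain a given
vertex. Choose $\epsilon$, depending only on $\kappa$, so that
\[
96e\,(49\epsilon)^{\delta/73^2}\le\tfrac12 .
\]
Summing over $m\ge r/(6a)-2$ bounds the probability of a path with
$w_V(Q)\le0$ by $Ce^{-cr}$. Small values of $r$ are absorbed into $C$. This
is (R).\hfill$\Box$

\begin{thebibliography}{99}

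\bibitem{EA} S.~F. Edwards and P.~W. Anderson, J. Phys. F \textbf{5}, 965
(1975).

\bibitem{Bieche} I. Bieche, R. Maynard, R. Rammal, and J.~P. Uhry, J. Phys.
A \textbf{13}, 2553 (1980).

\bibitem{LC} J.~W. Landry and S.~N. Coppersmith, Phys. Rev. B \textbf{65},
134404 (2002); arXiv:cond-mat/0109136.

\bibitem{SK} L. Saul and M. Kardar, Phys. Rev. E \textbf{48}, R3221 (1993).

\bibitem{GLV} A. Galluccio, M. Loebl, and J. Vondr\'ak, Phys. Rev. Lett.
\textbf{84}, 5924 (2000); Math. Program. \textbf{90}, 273 (2001).

\bibitem{TM} C.~K. Thomas and A.~A. Middleton, Phys. Rev. E \textbf{80},
046708 (2009).

\bibitem{RT} R.~C. Read and R.~E. Tarjan, Networks \textbf{5}, 237 (1975).

\bibitem{MM} A. Merino and T. M\"utze, \emph{Traversing combinatorial
0/1-polytopes via optimization}, FOCS 2023; arXiv:2304.08567.

\bibitem{Fink} J. Fink, \emph{Constant time enumeration of perfect bipartite
matchings}, arXiv:2509.16135.

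\bibitem{ARS} J.~E. Avron, G. Roepstorff, and L.~S. Schulman, J. Stat. Phys.
\textbf{26}, 25 (1981).

\bibitem{LV} M. Loebl and J. Vondr\'ak, Discrete Math. \textbf{271}, 179
(2003).

\bibitem{Sebo} A. Seb\H{o}, J. Combin. Theory Ser. B \textbf{49}, 10 (1990).

\bibitem{Kita} N. Kita, \emph{Tight cuts in bipartite grafts I: Capital
distance components}, arXiv:2202.00192.

\bibitem{Knuth} D.~E. Knuth, \emph{The Art of Computer Programming},
Vol.~4A (Addison-Wesley, 2011).

\bibitem{BPT} S. Bravyi, D. Poulin, and B. Terhal, Phys. Rev. Lett.
\textbf{104}, 050503 (2010).

\bibitem{CS} F. Capelli and Y. Strozecki, Discrete Appl. Math. \textbf{268},
179 (2019).

\bibitem{WHP} C. Wang, J. Harrington, and J. Preskill, Ann. Phys. (N.Y.)
\textbf{303}, 31 (2003).

\bibitem{AH} C. Amoruso and A.~K. Hartmann, Phys. Rev. B \textbf{70}, 134425
(2004).

\bibitem{KL} H. Kesten and S. Lee, Ann. Appl. Probab. \textbf{6}, 495
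(1996).

\bibitem{Chatterjee} S. Chatterjee, J. Stat. Phys. \textbf{175}, 185 (2019).

\bibitem{DKLP} E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, J. Math.
Phys. \textbf{43}, 4452 (2002).

\bibitem{PT} A. P\"onitz and P. Tittmann, Electron. J. Combin. \textbf{7},
R21 (2000).

\bibitem{Rinott} Y. Rinott, J. Comput. Appl. Math. \textbf{55}, 135 (1994).

\bibitem{Barahona} F. Barahona, R. Maynard, R. Rammal, and J.~P. Uhry, J.
Phys. A \textbf{15}, 673 (1982).

\end{thebibliography}

\end{document}
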